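\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\uin}{u^{\rm in}}

\begin{document}

\title{Suppression of chaotic tunneling\\ and the lifetime of torus states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tunneling from a torus region into a standard-map sea is analyzed rigorously
for the map of Ishikawa, Tanaka and Shudo with a sharp border. The results
hold for small $\hbar$ and most values of the nonlinearity parameter. Without
noise, a torus state can lose appreciable probability only by spreading over
at least $e^{(2S-o(1))/\hbar}$ momentum states, where $S$ is an explicit
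action. Localization or confinement on any exponentially shorter scale
therefore suppresses tunneling for all time. Noise applied beyond a coherent
chaotic layer is shown to act as an absorber. For noise intensity $\sigma$ the
state decays at the rate $\min(1,\sigma^2)e^{-2S/\hbar}$, up to powers of
$\hbar$, whatever the fixed width of the layer and the strength of chaos in
it. The slow decay observed numerically is explained by an arcsine law in
$\hbar\log n$, where $n$ is the time.
\end{abstract}

A classical orbit never leaves an invariant torus, whereas a wavepacket can do
so by dynamical tunneling. In mixed phase space this process depends on what
surrounds the torus. Chaotic states mediate transitions \cite{BTU}, nonlinear
resonances provide shortcuts \cite{BSU}, and chaos in complex phase space
organizes the tunneling orbits \cite{SI}; see \cite{Shudo} for a recent review.
Ishikawa, Tanaka and Shudo \cite{ITS07} proposed that dynamical localization
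\cite{FGP} in the chaotic sea acts in the opposite direction and suppresses
tunneling. In their computations, noise or absorption far out in the sea made
an otherwise stable wavepacket leak from the torus region. The leakage then
slowed down and even appeared to saturate. They left open what determines the
lifetime of a torus state, and whether inner tori outlive outer ones.

Further computations showed that the rate grows quadratically with weak noise
and levels off for strong noise \cite{ITS09}. Studies of flooding
\cite{HKOS,BKM,BBK} led, through numerics and random matrix models, to the
criterion that a torus state survives if its tunneling rate times the
Heisenberg time of the sea is small. Rates in open systems are predicted by
the fictitious integrable system approach \cite{BKL}, whose authors list the
influence of partial barriers and localization as an open problem. Rigorous
results are fewer. By varying a parameter, Gomes \cite{Gomes} proved
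Percival's conjecture for almost every mushroom billiard, and Gomes and Hassell
\cite{GH} showed that eigenfunctions put positive mass on KAM tori. Those
results concern closed systems with polynomially many relevant states, and do
not give tunneling rates.

In this Letter we prove both the suppression and the recovery of tunneling for
the map of \cite{ITS07} with a sharp border. The sea is the standard map
itself, and no random matrix or ergodicity hypothesis is made. Theorem~\ref{t1}
shows that localization implies permanent suppression, even when the
localization length is exponentially large. With periodic boundary conditions,
as in the experiments, the suppression is unconditional. Theorem~\ref{t2}
reduces noise to absorption, uniformly in time. Theorem~\ref{t3} gives upper
and lower bounds on the decay rate with the same exponent.

We consider the map $F:\ p'=p+K\sin q,\ q'=q+T'(p')$, with $K>0$ and
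\begin{equation}
T(p)=\omega p+a\,w(p),\qquad w(p)=\tfrac12\,(|p|-p_d)_+^2 .
\end{equation}
This is the map of \cite{ITS07} with the constants $d_{1,2}=-ap_d\pm\omega$
used in its noise experiments, and with smoothing parameter $b=\infty$. When
$|p'|\le p_d$ it agrees with the integrable map
$F_0(q,p)=(q+\omega,\,p+K\sin q)$. Otherwise it is a standard map with
parameter $Ka$. The invariant curves of $F_0$ are
\begin{equation}\label{tori}
p=I-R\cos(q-\omega/2),\qquad R=\frac{K}{2\sin(\omega/2)} .
\end{equation}
We assume $R<p_d$, so that the curves with $|I|<p_d-R$ form the torus region
of $F$. We take $\omega\in(0,2\pi)$ Diophantine, meaning that
$|e^{il\omega}-1|\ge c|l|^{-\tau_0}$ for integers $l\neq0$. The value
$2\pi(1+\sqrt7)/10$ used in \cite{ITS07} has this property.

The quantum map is
\[
U=e^{-iaw(p)/\hbar}U_0,\qquad U_0=e^{-i\omega p/\hbar}e^{-iK\cos q/\hbar},
\qquad p=\hbar m .
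\]
The integer $m$ runs over a ring $-N/2<m\le N/2$, or over $\mathbb Z$ (the
cylinder, $N=\infty$). We fix $I_0<p_d-R$ and a level $L>p_d$, which is rounded
to a multiple of $\hbar$. Noise or absorption will act in $|p|>L$. The
projection onto this region is $Q$, and its rank is $N_Q$. The parameter $a$ is
uniformly distributed in a fixed interval $[a_1,a_2]\subset(0,\infty)$, with
average $\langle\cdot\rangle_a$. Throughout, $\hbar$ is small, and $\hbar N$
exceeds a sufficiently large constant depending on $K,\omega,p_d,L$. Positive
constants $c,C$ depend only on the fixed data, and $O(\hbar^\infty)$ means
smaller than every power of $\hbar$.

On the cylinder, $U_0$ is the solvable linear rotor \cite{Berry}. Its
orthonormal eigenbasis is
\[
\phi_j(q)=(2\pi)^{-1/2}e^{ijq-iR\sin(q-\omega/2)/\hbar},\qquad
U_0\phi_j=e^{-ij\omega}\phi_j,\qquad
|\langle m|\phi_j\rangle|=|J_{m-j}(R/\hbar)| .
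\]
The state $\phi_j$ lies on the torus $I=\hbar j$. For $|I|\le I_0$ define
\begin{equation}\label{action}
S(I)=s(p_d-|I|),\qquad s(d)=d\arccosh\frac dR-\sqrt{d^2-R^2},\qquad
\eps=e^{-S(I)/\hbar}.
\end{equation}
Kapteyn's inequality gives $|J_{d/\hbar}(R/\hbar)|\le e^{-s(d)/\hbar}$ for
$d\ge R$. Debye's formula gives
$|J_{d/\hbar}(R/\hbar)|\ge c\hbar^{1/2}e^{-s(d)/\hbar}$ for $d$ in compact
subsets of $(R,\infty)$ \cite[\S\S10.14, 10.19]{DLMF}. Since
$s'(d)=\arccosh(d/R)$ is increasing,
\begin{equation}\label{tail}
|\langle m|\phi_j\rangle|\le \eps\,e^{-c(|p|-p_d)/\hbar}
\qquad(|p|\ge p_d).
\end{equation}
The \emph{torus state} $\phi$ is $\phi_j$, restricted to the ring and
normalized if $N<\infty$. While $j$ is fixed, we multiply $U$ and $U_0$ by the
irrelevant phase $e^{ij\omega}$. The kick commutes with periodization in $m$,
and the tail of $\phi_j$ beyond the ring has $\ell^1$ norm $O(\eps^3)$ because
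$\hbar N$ is large. Hence $U_0\phi=\phi+O(\eps^3)$. All estimates below are
uniform in $|I|\le I_0$.

We first treat the system without noise.

\begin{theorem}\label{t1}
Let $\Pi$ project onto a momentum interval that contains $|p|\le p_d$ and has
$N_\Pi$ sites. The interval may depend on $\hbar$ in any way. For every
$N\le\infty$, the state $\psi_n=U^n\phi$ satisfies
\begin{equation}\label{main}
\Big\langle\,\sup_{n\ge0}\Big|\,1-|\langle\phi|\psi_n\rangle|^2
-\|(1-\Pi)\psi_n\|^2\Big|\,\Big\rangle_a
\le \hbar^{-C}\sqrt{N_\Pi}\;e^{-S(I)/\hbar}.
\end{equation}
\end{theorem}

Suppose that $N_\Pi\le e^{(2S(I)-\delta)/\hbar}$ with $\delta>0$. By Markov's
inequality, outside a set of $a$ of probability $e^{-\delta/5\hbar}$,
\begin{equation}\label{supp}
|\langle\phi|\psi_n\rangle|^2\ge1-\|(1-\Pi)\psi_n\|^2-e^{-\delta/5\hbar}
\qquad\text{for all }n .
\end{equation}
Thus a wavepacket that remains localized in this exponentially long interval
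remains on its torus. On a ring with $N\le e^{(2S(I)-\delta)/\hbar}$ we can
take $\Pi=1$, and the torus state survives forever without any further
hypothesis. The right side of \eqref{main} has the form
$\sqrt{N_\Pi\gamma}$, with $\gamma$ the tunneling rate, that random matrix
models predict for weak flooding \cite{BBK}.

The proofs rest on the fact that a complex value of $a$ makes the whole sea
absorbing. Let $A(p)$ be any function with $0\le A\le1$ and $A=1$ for
$|p|\le L$, and put
\[
M(a)=BU_0,\qquad B=A\,e^{-iaw/\hbar}.
\]
For $A\equiv1$ this is $U$. Since $w\ge0$, $M(a)$ is a contraction, analytic
for ${\rm Im}\,a<0$ and strongly continuous up to the real axis. For
$a_0\in[a_1,a_2]$ let
\[
\PP[g]=\frac1\pi\int_{\mathbb R}\frac{\eta\,g(a)\,da}{(a-a_0)^2+\eta^2}.
\]
If $g$ is bounded and analytic in the lower half-plane, then
$\PP[g]=g(a_0-i\eta)$. This is the device behind the Lloyd model and spectral
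averaging \cite{Lloyd,SW}. Integrating over $a_0$ shows that, for $g\ge0$ and
$2\eta\le a_2-a_1$,
\begin{equation}\label{avg}
\langle g\rangle_a\le4\sup_{a_0}\PP[g].
\end{equation}

Put $P^\perp=1-|\phi\rangle\langle\phi|$. Let $G(z)$ be the inverse of
$z-P^\perp MP^\perp$ on $\phi^\perp$, extended by zero, and set
\[
\Psi(z)=\phi+G(z)M\phi,\qquad
\Sigma(z)=1-\langle\phi|M|\phi\rangle-\langle\phi|MG(z)M|\phi\rangle .
\]
Block inversion gives
\begin{equation}\label{fesh}
(z-M)\Psi=(z-1+\Sigma)\phi,\qquad
(z-M)^{-1}=G+\frac{|\Psi\rangle\big(\langle\phi|+\langle\phi|MG\big)}{z-1+\Sigma}.
\end{equation}
Since $B=1$ for $|p|\le p_d$, \eqref{tail} gives
$|1-\langle\phi|M|\phi\rangle|\le C\eps^2$. As $M$ is a contraction, it follows
that
\begin{equation}\label{quasi}
\|P^\perp M\phi\|+\|P^\perp M^\dagger\phi\|\le C\eps,\qquad
|\Sigma|\le C(1+\|G\|)\eps^2 .
\end{equation}

\begin{lemma}\label{l1}
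There is a constant $C$ such that $\|G(z)\|\le\hbar^{-C}$ whenever
$|z-1|\le\hbar^{C}$ and $a=a_0-i\eta$ with $\hbar\le\eta\le1$. It does not
depend on $A$, $N$ or $\eta$.
\end{lemma}

\begin{proof}
For $|p|\le L$ we have $|1-B|\le Cw/\hbar$ and $1-|B|^2\ge cw$. For $|p|>L$ we
have $1-|B|^2\ge c$. Hence
\begin{equation}\label{diss}
|1-B|^2+Q\le C\hbar^{-2}(1-|B|^2).
\end{equation}
Let $u\perp\phi$ be a unit vector and $\delta=\|u-P^\perp Mu\|$. Then
$\re\langle u|Mu\rangle\ge1-\delta$, so both $\|u-Mu\|^2$ and $1-\|Mu\|^2$ are
at most $2\delta$. Taking the expectation of \eqref{diss} in the state $U_0u$,
we obtain
\[
\|(1-U_0)u\|+\|Qu\|\le C\sqrt\delta/\hbar .
\]
Regard $(1-Q)u$ as a vector on the cylinder. This changes the action of $U_0$
on it by $O(\hbar^\infty)$, by Kapteyn's inequality. Expand it in the basis
$\phi_l$. The components with $\hbar|l|>L+R+1$ have total norm
$O(\hbar^\infty)$. The component $l=j$ is at most $\|Qu\|$. For all other $l$,
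the eigenvalue of $U_0$ is at distance at least $c\hbar^{\tau_0}$ from $1$.
Therefore $1\le C\sqrt\delta\,\hbar^{-1-\tau_0}+O(\hbar^\infty)$, that is,
$\delta\ge c\hbar^{2+2\tau_0}$. A spectral point of a contraction on the unit
circle is an approximate eigenvalue, so $G(1)$ exists and has norm at most
$C\hbar^{-2-2\tau_0}$. A Neumann series handles nearby $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume $N_\Pi\le\eps^{-2}$, since otherwise \eqref{main} is trivial.
Take $A\equiv1$, $\eta=\hbar$, $\kappa=\eps/\sqrt{N_\Pi}\in[\eps^2,\eps]$ and
$z=1+\kappa$. For real $a$ the operator $Y=\kappa(z-U)^{-1}$ is normal and
commutes with $U$. From $\re Y^{-1}\ge1$ we get $|Y|^2\le\re Y$ and
$|1-Y|^2\le1-\re Y$. Writing $\psi_n=Y\psi_n+U^n(1-Y)\phi$ gives
\begin{equation}\label{split}
\sup_n\|\Pi P^\perp\psi_n\|^2\le2\|\Pi P^\perp Y\|_{\rm HS}^2+2\|(1-Y)\phi\|^2,
\end{equation}
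where HS denotes the Hilbert--Schmidt norm.

Now $\PP[Y]=\kappa(z-M)^{-1}$ with $M=M(a_0-i\hbar)$. By \eqref{fesh},
$\langle\phi|(z-M)^{-1}|\phi\rangle=1/(\kappa+\Sigma)$, and hence
$|\kappa+\Sigma|\ge\kappa$. Lemma~\ref{l1}, \eqref{fesh} and \eqref{quasi} give
\begin{align*}
\PP\big[\|(1-Y)\phi\|^2\big]&\le\Big|1-\frac{\kappa}{\kappa+\Sigma}\Big|
\le\hbar^{-C}\eps^2/\kappa,\\
\PP\big[\|\Pi P^\perp Y\|_{\rm HS}^2\big]&\le\kappa N_\Pi\|P^\perp(z-M)^{-1}P^\perp\|
\le\hbar^{-C}\kappa N_\Pi(1+\eps^2/\kappa).
\end{align*}
Both are at most $2\hbar^{-C}\eps\sqrt{N_\Pi}$. Finally,
$1-|\langle\phi|\psi_n\rangle|^2=\|\Pi P^\perp\psi_n\|^2+\|(1-\Pi)P^\perp\psi_n\|^2$,
and the last term equals $\|(1-\Pi)\psi_n\|^2+O(\eps)$ by \eqref{tail}. The
theorem follows from \eqref{split} and \eqref{avg}.
\end{proof}

We next add the noise of \cite{ITS07}. At step $n$ the kinetic term becomes
$T+\xi_nf$, where $f(p)={\rm sgn}(p)(|p|-L)_+$ and the $\xi_n$ are independent
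centered Gaussian variables of variance $\sigma^2>0$. Thus
$\psi_n=Z_nU\psi_{n-1}$ with $Z_n=e^{-i\xi_nf/\hbar}$. Write $\E$ for the noise
average. From now on
\[
A=\E Z_n=e^{-\sigma^2f^2/2\hbar^2},\qquad M=AU,\qquad \sigma_*=\min(1,\sigma).
\]
As usual, the mean amplitude $\E\psi_n=M^n\psi_0$ evolves with absorption. The
next theorem shows that, for a slowly decaying state, the fluctuation about
this mean is small at every time.

\begin{theorem}\label{t2}
Let $T$ be any real kinetic term, and let $\psi_0$ and $\chi$ be unit vectors.
Put $e_k=\|M^k\psi_0\|^2-\|M^{k+1}\psi_0\|^2$. Then
\begin{equation}\label{var}
\sup_n\E\,|\langle\chi|\psi_n-M^n\psi_0\rangle|^2
\le\frac1{N_Q}+C\Big(\frac{\sup_ke_k}{\hbar^{2/3}\sigma_*^2}\Big)^{1/3}.
\end{equation}
\end{theorem}

\begin{proof}
Telescoping gives
\[
\psi_n-M^n\psi_0=\sum_{k=1}^n(Z_nU)\cdots(Z_{k+1}U)\,\zeta_k,\qquad
\zeta_k=(Z_k-A)UM^{k-1}\psi_0 .
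\]
The $k$th term has mean zero in $\xi_k$, and later terms do not involve
$\xi_k$, so the terms are uncorrelated. Also $\zeta_k=Q\zeta_k$ and
$\E\|\zeta_k\|^2=e_{k-1}$. Define density matrices by
$\rho_0=|\chi\rangle\langle\chi|$ and
$\rho_{i+1}=U^\dagger\mathcal D(\rho_i)U$, where
$\mathcal D(\rho)=\E Z_1^\dagger\rho Z_1$. By independence,
\begin{equation}\label{mart}
\E\,|\langle\chi|\psi_n-M^n\psi_0\rangle|^2\le\sum_{k=1}^ne_{k-1}\|Q\rho_{n-k}Q\| .
\end{equation}

We control $Q\rho_iQ$ by the loss of purity, in the manner of Nash's inequality
\cite{Nash}. Write $\rho_i=(1-Q)\rho_i(1-Q)+d_i+O_i$, where $d_i$ is the
diagonal part of $Q\rho_iQ$, and put $o_i=\|O_i\|_{\rm HS}$. The map
$\mathcal D$ multiplies the entry $(p,p')$ by
$e^{-\sigma^2(f(p)-f(p'))^2/2\hbar^2}$. This factor is at most
$e^{-\sigma^2/2}$ on the entries of $O_i$. Hence
$\|\rho_i\|_{\rm HS}^2-\|\rho_{i+1}\|_{\rm HS}^2\ge\sigma_*^2o_i^2/2$, and
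$\sum_io_i^2\le2/\sigma_*^2$.

Multiplying $U\rho_{i+1}=\mathcal D(\rho_i)U$ by $Q$ on both sides gives
\[
\sum_{m,m'\in Q}|U_{mm'}|^2\big(d_{i+1}(m')-d_i(m)\big)^2\le(o_i+o_{i+1})^2 .
\]
Let $l_0=\lfloor K/\hbar\rfloor$. For neighboring sites $m,m+1$ of $Q$, at
least one of $m'=m-l_0$ and $m'=m+1+l_0$ lies in $Q$. Up to exponentially small
terms, $|U_{mm'}|$ and $|U_{m+1,m'}|$ are then the two numbers
$J_{l_0}(K/\hbar)$ and $J_{l_0+1}(K/\hbar)$. Both exceed $c\hbar^{1/3}$
\cite[\S10.19(iii)]{DLMF}. Each pair $(m,m')$ is used at most twice, so
\[
\sum_{m,m+1\in Q}\big(d_i(m+1)-d_i(m)\big)^2\le E_i:=C\hbar^{-2/3}(o_i+o_{i+1})^2 .
\]
The region $Q$ is one arc of the ring, or two half-lines. Any $\ell$
consecutive sites in it include one with $d_i\le1/\ell$. By the Schwarz
inequality, $\max d_i\le1/\ell+\sqrt{(\ell-1)E_i}$ for every $\ell\le N_Q$.
Choosing $\ell=\min(N_Q,\lceil E_i^{-1/3}\rceil)$ and using
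$o_i\le o_i^{2/3}\le E_i^{1/3}$, we obtain
\[
\|Q\rho_iQ\|\le1/N_Q+3E_i^{1/3}.
\]
Since $\sum e_k\le1$, H\"older's inequality bounds \eqref{mart} by
$1/N_Q+3(\sup e_k)^{1/3}(\sum E_i)^{1/3}$. This is \eqref{var}.
\end{proof}

It remains to find the decay rate of the absorbing map $M$. We allow
$\sigma=\infty$, which stands for the sharp absorber $A=1-Q$.

\begin{theorem}\label{t3}
Assume $Ka_1\ge63/64$, and let $0<\sigma\le\infty$ satisfy
$\min(N,1/\sigma)\le\hbar^{-C_0}$ for some fixed $C_0>0$. Outside a set of $a$
of probability $\hbar^2$, $M$ has an eigenvalue $\mu$ such that
\begin{equation}\label{expo}
\sup_n\|M^n\phi-\mu^n\phi\|\le\hbar^{-C}\eps .
\end{equation}
For these $a$ and $\sigma<\infty$, the noisy evolution of $\psi_0=\phi$ obeys
\begin{equation}\label{self}
\sup_n\E\,|\langle\phi|\psi_n\rangle-\mu^n|^2\le1/N_Q+\hbar^{-C}\eps^{2/3}.
\end{equation}
For each fixed $\nu>0$ and small $\hbar$, the rate $\gamma=-\log|\mu|^2$
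satisfies
\begin{equation}\label{rate}
\hbar^{\nu}\le\frac{\gamma}{\min(1,\sigma^2)\,e^{-2S(I)/\hbar}}\le\hbar^{-C}
\end{equation}
outside a set of $a$ of probability $C/\nu$.
\end{theorem}

In particular, for fixed $\sigma$, $-\hbar\log\gamma-2S(I)\to0$ in probability.
On a ring of polynomial size, $\sigma$ may be arbitrarily small, even
exponentially small in $1/\hbar$. Since $N_Q\ge c/\hbar$, \eqref{self} shows
that at any given time a single realization of the noise follows the
exponential law with high probability. This accounts for the observation in
\cite{ITS07} that no noise average is needed.

The main difficulty is the lower bound. The emitted wave must cross the
coherent layer $p_d<|p|<L$, where it could cancel by interference. We exclude
this at complex $a$, and return to real $a$ by subharmonicity, an idea due to
Herman \cite{Herman} in the study of Lyapunov exponents. Put
\[
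z_0=1+\eps^3,\qquad t(a)=QU_0\Psi(z_0)/\eps .
\]

\begin{lemma}\label{l2}
If $Ka_1\ge63/64$, there are constants $\beta\ge1$ and $r>0$ such that
$\|t(a_0-i\eta)\|\ge\hbar^r$ for $\eta=\beta\hbar\log(1/\hbar)$ and all
$a_0\in[a_1,a_2]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t3}, given Lemma \ref{l2}]
Use this value of $\eta$ in $\PP$, and write $G=G(z_0)$. We estimate a
fractional moment, as in \cite{AM}. For any $\chi$, the function
$g(a)=\langle\chi|G|\chi\rangle$ is bounded and analytic, with $\re g\ge0$.
Thus $|g|^{1/2}\le\sqrt2\re\sqrt g$, and
$\PP[|g|^{1/2}]\le\sqrt2\,|g(a_0-i\eta)|^{1/2}$. By polarization and
Lemma~\ref{l1}, $\PP[|\langle\chi|G|\chi'\rangle|^{1/2}]\le\hbar^{-C}$ for all
unit vectors $\chi,\chi'$. The identities
$z_0G=P^\perp+P^\perp MG=P^\perp+GMP^\perp$ give
\[
\|G\|\le2+\|AU_0GA\|\le2+\sum_{m,m'}A_mA_{m'}|\langle m|U_0G|m'\rangle| .
\]
Moreover $\sum_mA_m^{1/2}\le\min(N,\,C/\hbar+C/\sigma)\le\hbar^{-C}$. Therefore
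\begin{equation}\label{frac}
\PP\big[\|G\|^{1/2}\big]\le\hbar^{-C}.
\end{equation}

By \eqref{avg} and Markov's inequality, $\|G\|\le\hbar^{-C'}$ outside a set of
probability $\hbar^2$, for a suitable $C'$. For such $a$ and
$|z-z_0|\le\hbar^{C'}/2$, we have $\|G(z)\|\le2\hbar^{-C'}$ and
$|\Sigma(z)|\le\hbar^{-C}\eps^2$. By Rouch\'e's theorem, $z-1+\Sigma(z)$ has a
zero $\mu$ with $|\mu-1|\le2\hbar^{-C}\eps^2$. By \eqref{fesh}, $\Psi(\mu)$ is
an eigenvector of $M$ with eigenvalue $\mu$. By \eqref{quasi} and the resolvent
identity,
\begin{equation}\label{close}
\|\Psi(\mu)-\phi\|\le\hbar^{-C}\eps,\qquad
\|\Psi(\mu)-\Psi(z_0)\|\le\hbar^{-C}\eps^3 .
\end{equation}
Since $M$ is a contraction, \eqref{expo} follows.

Let $D=(1-A^2)^{1/2}$. Then
$\sigma_*Q/\sqrt2\le D\le\min(1,\sigma N)\,Q\le\hbar^{-C_0}\sigma_*Q$, and
\begin{equation}\label{flux}
1-|\mu|^2=\frac{\|DU_0\Psi(\mu)\|^2}{\|\Psi(\mu)\|^2},\qquad
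e_k=\|DU_0M^k\phi\|^2 .
\end{equation}
By \eqref{tail}, \eqref{expo} and \eqref{close}, both quantities are at most
$\hbar^{-C}\sigma_*^2\eps^2$. This gives the upper bound in \eqref{rate} and,
by Theorem~\ref{t2}, also \eqref{self}.

The function $\log\|t(a)\|$ is subharmonic and bounded above, so Lemma~\ref{l2}
gives $\PP[\log\|t\|]\ge-r\log(1/\hbar)$. Since $\|t\|\le C(1+\|G\|)$,
\eqref{frac} and Jensen's inequality give
$\PP[\log_+\|t\|]\le C\log(1/\hbar)$. The negative part of $\log\|t\|$
therefore has mean at most $C\log(1/\hbar)$. By \eqref{avg}, the event
$\|t\|<\hbar^{\nu/3}$ has probability at most $C/\nu$. Outside this event,
\eqref{close} and \eqref{flux} give the lower bound in \eqref{rate}.
\end{proof}

To prove Lemma~\ref{l2} we must deal with the diffraction caused by the sharp
border \cite{ITIS}. For this we use a quantitative form of a classical
uniqueness property of Fourier series that vanish on an arc.

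\begin{lemma}\label{l3}
Let $J$ be an open arc, $0<\delta\le1$ and $\sum_l|x_l|\le1$. Suppose that
$\hat x(q)=\sum_lx_le^{ilq}$ satisfies $|\hat x|\le\delta$ on $J$, and that
$|x_l|\le2^{|l|}\delta$ either for all $l\ge0$ or for all $l\le0$. Then
$|x_l|\le C2^{|l|}\delta^c$ for all $l$, where $c$ and $C$ depend only on $J$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat the case $l\ge0$. The function
\[
\Phi(\zeta)=\frac1{2\pi}\int_{q\notin J}\frac{\hat x(q)\,dq}{1-\zeta e^{-iq}}
\]
is analytic on the connected set $\mathbb C\setminus\{e^{iq}:q\notin J\}$. It is
bounded on compact subsets, uniformly in $x$. For $|\zeta|\le1/4$ it equals
$\sum_{l\ge0}x_l\zeta^l+O(\delta)=O(\delta)$. The two-constants theorem
\cite{Ransford} then gives $|\Phi|\le C\delta^c$ on $|\zeta|=2$. On that circle
$\Phi=-\sum_{l<0}x_l\zeta^l+O(\delta)$, and Cauchy's estimate finishes the
proof.
\end{proof}

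\begin{proof}[Proof of Lemma \ref{l2}]
We take $I\ge0$ and work at the upper border. For $I<0$ the same argument
applies at the lower border.

\emph{Step 1: a classical orbit through the border.}
Let $F_s$ be the standard map that agrees with $F$ when $p'\ge p_d$. Since
$Ka_0\ge63/64$, it has no rotational invariant circle \cite{MP}. By Birkhoff's
theorem \cite[\S IV]{Meiss}, the forward orbits of $\{p\le p_d\}$ are then
unbounded above. So the closed set
$\Gamma_n=\bigcup_{k=0}^nF_s^k\{p\le p_d\}$ meets $\{p>L\}$ for some $n$. Take
a highest point of $\Gamma_n$; it is a boundary point. A boundary point of
$\Gamma_k$ with $p>p_d$ is the image of a boundary point of $\Gamma_{k-1}$, and
no boundary point has $p<p_d$. Going backwards, we find an orbit that starts at
a point $x_0=(q_0,p_d)$ and stays in $p>p_d$ until it exceeds $L$. It is also
an orbit of $F$.

These properties are open in $q_0$. The momentum of $F_s^kx_0$ is analytic in
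$q_0$. It is not identically $L$, because $F_s$ has zero flux and so the image
of the circle $p=p_d$ meets that circle. After perturbing $q_0$ and stopping at
the first passage, we have $p_d<p_k<L$ for $0<k<n$, and $p_n>L$.

Next follow $x_0$ backwards under $F_0$. Except for one value of $q_0$, the
curve \eqref{tori} through $x_0$ rises above $p_d$. It stays above $-p_d$ since
$R<p_d$. As $\omega/2\pi$ is irrational, the backward orbit enters $p>p_d$, for
the first time at some step $n'$. Excluding countably many $q_0$, it does not
hit $p=p_d$ on the way.

Choose a rectangle $\Omega$ around $x_0$ so small that these strict
inequalities hold, with a margin, on $F^k\Omega$ for $1\le k\le n$ and on
$F_0^{-k}\Omega$ for $1\le k\le n'$. In particular $w>c_1>0$ on
$F_0^{-n'}\Omega$. The same data serve for nearby $a_0$, so finitely many
choices cover $[a_1,a_2]$. They are all fixed before $\beta$ is chosen.

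\emph{Step 2: propagation along the orbit.}
At $a=a_0-i\eta$ we have $|B|=A\hbar^{\beta w}$. Write $\Psi(z_0)=\phi+\eps u$
and $\uin=U_0u$. By Lemma~\ref{l1}, $\|u\|\le\hbar^{-C_1}$ with $C_1$
independent of $\beta$. The first equation in \eqref{fesh} becomes
\begin{equation}\label{eq}
u=B\uin+(B-1)\phi/\eps+O(\hbar^\infty).
\end{equation}
By \eqref{tail}, the source $(B-1)\phi/\eps$ is $O(\hbar^\infty)$ away from
$|p|=p_d$. Put $\varrho=c_1\beta-C_1$ and $r=\varrho+n\beta w(L)$. Suppose, for
a contradiction, that $\|t\|<\hbar^r$ along a sequence $\hbar\to0$. Then
$\|Q\uin\|=O(\hbar^r)$.

Say that a vector $v$ of polynomially bounded norm is $O(\hbar^\alpha)$ on an
open set if $\|g_2(p)g_1(q)v\|=O(\hbar^\alpha)$ for all smooth cutoffs whose
product is compactly supported in that set. This is a local property, and the
usual propagation rules apply to it \cite{Zworski}. The operator $U_0$
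transports it along $F_0$, in both directions. In $p_d<p<L$, $B^{-1}$
transports it along $(q,p)\mapsto(q-a_0w'(p),p)$, losing at most a factor
$\hbar^{-\beta w(L)}$. To check these rules, integrate by parts in the
$p$-kernel of $g_1(q)e^{\mp iK\cos q/\hbar}$ and, after Poisson summation, in
the $q$-kernel of $g_2(p)B^{-1}$. Away from the classical displacement each
integration gains at least a factor $C\hbar\log(1/\hbar)$, so the kernels are
$O(\hbar^\infty)$ there. All points involved have $|p|\le L+K$, far from the
ends of the ring.

Start on $F^{n-1}\Omega$, where $u=O(\hbar^r)$ because $Q\uin=O(\hbar^r)$.
Using \eqref{eq} backwards along the orbit, we find that $u=O(\hbar^\varrho)$
on $\Omega$. On $F_0^{-n'}\Omega$, the damping in \eqref{eq} alone gives
$u=O(\hbar^\varrho)$. Using \eqref{eq} forwards through the strip where $B=1$,
we find that $\uin=O(\hbar^\varrho)$ on $\Omega$.

Put $y=\phi/\eps+\uin$ and $H=p-I+R\cos(q-\omega/2)$. Equation \eqref{eq} says
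that $(B-1)y=u-\uin+O(\hbar^\infty)$. Also $H\phi_j=0$, so $Hy=H\uin$ near the
border. Since $H$ is a differential operator, both $(B-1)y$ and $Hy$ are
$O(\hbar^\varrho)$ on $\Omega$. Choose an arc $J$, and a cutoff $g(p)$ equal to
$1$ near $p_d$, with $\bar J\times{\rm supp}\,g\subset\Omega$. The support of
$g$ has $O(1/\hbar)$ sites, so passing from the $L^2$ norm to the maximum costs
a factor $C\hbar^{-1/2}$. Thus the Fourier series of $g(B-1)y$ and of $gHy$ are
$O(\hbar^{\varrho-1/2})$ on $J$.

\emph{Step 3: the contradiction.}
Label the sites by $l=m-\lfloor p_d/\hbar\rfloor$. In this step $c$ and $C$ do
not depend on $\beta$, while $\hbar$ is small depending on $\beta$. Both
sequences above have $\ell^1$ norm at most $\hbar^{-C}$. The sequence $g(B-1)y$
vanishes for $l\le0$, and $|B-1|\ge c\hbar^2$ for $l\ge2$. Lemma~\ref{l3}
therefore gives
\[
|y_l|\le2^l\hbar^{c\varrho-C}\qquad(l\ge2).
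\]
(Where $g\ne1$ we have $l\ge c/\hbar$, and the bound is trivial.) The operator
$H$ couples only neighboring sites, so $gHy$ obeys a bound of the same form for
$l\ge3$. A second application of Lemma~\ref{l3}, with the index shifted by $3$,
gives $|(Hy)_l|\le2^{|l|}\hbar^{c\varrho-C}$ for $|l|\le c/\hbar$.

The off-diagonal entries of $H$ have modulus $R/2$, so
$|y_{l-1}|\le C(|y_l|+|y_{l+1}|+|(Hy)_l|)$. Iterating downwards from $l=2$, we
get
\begin{equation}\label{small}
|y_l|\le C^{|l|}\hbar^{c\varrho-C}\qquad(-c/\hbar\le l\le0).
\end{equation}
But $\phi$ grows towards the torus. At $l=-\lceil C_2\log(1/\hbar)\rceil$,
Debye's formula gives $|\langle m|\phi\rangle|/\eps\ge c\hbar^{1/2}e^{c|l|}$.
Fix $C_2$, independently of $\beta$, so that this exceeds $2\hbar^{-C_1}$.
Since $\|\uin\|\le\hbar^{-C_1}$, we have $|y_l|\ge1$ at this site. This
contradicts \eqref{small} once $\beta$, and with it $\varrho$, is large enough.
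\end{proof}

We can now describe the experiment of \cite{ITS07}, in which
$\psi_0=|p=0\rangle$. Let $P_n^{\rm torus}$ be the probability in $|p|\le p_d$,
and let $N_d$ be the number of sites there. Assume $2R<p_d$, so that the line
$p=0$ lies in the torus region. For $\tau>0$ define $I_\tau\in[0,R]$ by
$2S(I_\tau)=\tau$, with $I_\tau=R$ for $\tau\le2S(R)$ and $I_\tau=0$ for
$\tau\ge2S(0)$.

\begin{corollary}
The following limits hold in probability as $\hbar\to0$.

(i) Without noise or absorption, $\inf_nP_n^{\rm torus}\to1$, provided that
$N\le e^{(2S(R)-\delta)/\hbar}$ for some fixed $\delta>0$.

(ii) Let $Ka_1\ge63/64$ and fix $\sigma>0$. Under the absorbing map $M$,
\begin{equation}\label{arcsine}
P_n^{\rm torus}\longrightarrow\frac2\pi\arcsin\frac{I_\tau}{R},
\qquad n=\lfloor e^{\tau/\hbar}\rfloor .
\end{equation}
The same limit holds for the noisy evolution if $\hbar N\to\infty$. For general
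$N$, the noise average exceeds the absorbing value by an amount between $0$ and
$N_d/N_Q+o(1)$.
\end{corollary}

\begin{proof}
Choose $I_0$ slightly larger than $R$. Up to exponentially small errors,
$\psi_0=\sum_{\hbar|j|\le I_0}c_j\phi_j$ with $|c_j|=|J_j(R/\hbar)|$, and these
$O(1/\hbar)$ states are orthonormal and supported in $|p|\le p_d$. Applying
\eqref{supp} to each of them, with $\Pi=1$ and $\delta/2$ in place of $\delta$,
proves (i).

Outside a set of $a$ of probability $O(\hbar)$, \eqref{expo} holds for all
these $j$. The absorbing evolution then gives
$P_n^{\rm torus}=\sum_j|c_j|^2e^{-\gamma_jn}+o(1)$. By \eqref{rate},
$e^{-\gamma_jn}$ tends in mean to $1$ if $2S(\hbar j)>\tau$ and to $0$ if
$2S(\hbar j)<\tau$, uniformly away from equality. The addition theorem for
Bessel functions gives
\[
\sum_j|c_j|^2e^{i\hbar j\theta}=J_0\big(2R\hbar^{-1}\sin(\hbar\theta/2)\big)
\to J_0(R\theta).
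\]
So the distribution of $I=\hbar j$ tends to the one with density
$1/(\pi\sqrt{R^2-I^2})$, which proves \eqref{arcsine}. By \eqref{flux} and the
triangle inequality, $\sup_ke_k$ is exponentially small for $\psi_0$. Summing
\eqref{var} over the $N_d$ sites, and using $\E\psi_n=M^n\psi_0$, proves the
statements about noise.
\end{proof}

For the sharp border, these results answer the questions raised in
\cite{ITS07}. At fixed noise intensity the lifetime of a torus state is
$e^{2S(I)/\hbar}$, up to powers of $\hbar$. Since $S$ decreases with $|I|$,
inner tori live exponentially longer than outer ones. The apparent saturation
is the logarithmically slow decay \eqref{arcsine}, in which the tori are
emptied one after another. For $\tau>2S(0)$ the mean remaining probability is
at most $N_d/N_Q+o(1)$, which on a long ring is close to the equilibrium value
$N_d/N$.

The exponent contains neither $L$ nor $a$. The Lyapunov exponent, cantori and
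islands of a fixed layer therefore affect only the prefactor, and this settles
the partial barrier question of \cite{BKL} at the level of the exponent for the
present map. An increase of $\gamma$ with $K$, attributed in \cite{ITS07} to
stronger chaos, already follows from the deformation of the tori, because $S$
decreases as $R$ grows.

Two questions remain open. On the infinite cylinder, Theorem~\ref{t1} derives
suppression from localization, but we have not proved localization itself. The
known theorems for small kicks \cite{Bourgain} and for the nearest-neighbor
tangent model \cite{ShiWen} do not cover our regime. By \eqref{supp}, a bound
on the spreading by $e^{(2S-\delta)/\hbar}$ sites would suffice. The other
question concerns a border that is smoothed over a fixed width as $\hbar\to0$.
Theorem~\ref{t2} still applies there, but the torus region then contains
nonlinear resonances, and the action \eqref{action} is expected to change.

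\end{document}
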